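\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\pn}{\bar\nabla}
\newcommand{\op}{\mathrm{op}}

\title{An affine quasi-hereditary algebra has enough tilting modules\\
if and only if it is Noetherian on both sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujita constructed tilting modules for affine quasi-hereditary algebras that are
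finite over their center, and deduced a criterion for an exact functor to be an
equivalence. We find the exact hypothesis for both results. The tilting modules
exist if and only if the algebra, which is left Noetherian by definition, is also
right Noetherian. The equivalence criterion needs no extra hypothesis. The
existence theorem holds for all standardly stratified rings whose standard modules
are finite over Noetherian PI strata, and Ringel duality is an involution on the
Noetherian rings of this class. An example shows that the PI condition cannot be
dropped.
\end{abstract}

\section{Introduction}

\paragraph{Conventions.}
Modules are left modules unless stated otherwise, and ``f.g.'' means finitely
generated. A \emph{Noetherian} ring is left and right Noetherian. A \emph{PI ring}
satisfies a monic polynomial identity.

We treat $\mathbb Z$-graded and ungraded rings together. In the graded case,
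modules and ideals are graded, idempotents have degree $0$, and $\Hom$ and $\Ext$
are summed over all shifts. Also $V^r$ denotes a sum of $r$ shifts of $V$, factors
of filtrations are taken up to shift, and inverse limits are taken degreewise. A
graded module is Noetherian as a graded module if and only if it is so as an
ungraded module \cite[\S5.4]{NvO}. We write $\add V$ for the class of direct
summands of the modules $V^r$.

\subsection{The setting}

Let $k$ be a field and let $H$ be a \emph{left} Noetherian $k$-algebra of one of
two kinds:
\begin{itemize}
\item[(G)] $H$ is graded, $\dim H_d<\infty$ for all $d$, and $H_d=0$ for $d\ll0$;
\item[(C)] $H$ is ungraded and complete with respect to an ideal of finite
codimension.
\end{itemize}
Let $L(\pi)$, $\pi\in\Pi$, be the simple modules up to shift, with projective
covers $P(\pi)$. Assume that $\End L(\pi)=k$, and fix a partial order on the finite
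set $\Pi$. The standard module $\Delta(\pi)$ is the largest quotient of $P(\pi)$
whose composition factors $L(\sigma)$ all have $\sigma\le\pi$. Put
$B_\pi=\End(\Delta(\pi))^{\op}$. The proper costandard module $\pn(\pi)$ is the
largest submodule of the injective hull of $L(\pi)$ such that $\pn(\pi)/L(\pi)$ has
only factors $L(\sigma)$ with $\sigma<\pi$.

We call $H$ a \emph{highest weight algebra} if each kernel of
$P(\pi)\to\Delta(\pi)$ has a finite filtration by modules $\Delta(\sigma)$ with
$\sigma>\pi$. It is \emph{affine quasi-hereditary} in the sense of \cite{Fu} if
moreover each $B_\pi$ is a polynomial ring in case (G), or a power series ring in
case (C), and $\Delta(\pi)$ is free of finite rank over $B_\pi$. Kleshchev's
original definition \cite{Kl} allows any connected graded commutative affine
algebra $B_\pi$. His weak version requires only that $\Delta(\pi)$ be f.g.\ over
$B_\pi$.

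A \emph{$\pn$-filtration} of $V$ is a finite or infinite chain
$V=V_0\supset V_1\supset\cdots$ with zero intersection and proper costandard
factors. A \emph{tilting module} is a f.g.\ module with a finite
$\Delta$-filtration and a $\pn$-filtration.

\subsection{Previous results}

For finite-dimensional algebras, tilting modules were constructed by Ringel
\cite{Ri} in the quasi-hereditary case, and by \'Agoston--Happel--Luk\'acs--Unger
\cite{AHLU} and Frisk \cite{Fr} in the standardly stratified case. Rouquier
\cite{Ro} and Cruz \cite{Cr} treat split quasi-hereditary algebras, which are
finite over a central Noetherian base ring. Brundan and Stroppel \cite{BS} allow
infinite posets, with finite-dimensional strata. Mazorchuk \cite{Ma} treats
positively graded algebras, but allows infinite $\Delta$-filtrations, so his
tilting modules need not be f.g.

For affine quasi-hereditary algebras, the best results I know are Fujita's
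\cite[Theorems 1.1, 1.2 and \S4.2]{Fu}. They assume
\begin{itemize}
\item[$(\spadesuit)$] the algebra is a f.g.\ module over its center.
\end{itemize}
Under $(\spadesuit)$ he proves that the indecomposable tilting modules $T(\pi)$
exist. He deduces that an exact functor between two such algebras is an equivalence
if it matches standard modules and proper costandard modules along an
order-preserving bijection. This criterion is used, with the same hypotheses, in
Naoi's work on quantum affine Schur--Weyl duality \cite{Na}.

\subsection{New results}

\begin{mainthm}\label{A}
Let $H$ be an affine quasi-hereditary algebra. More generally, let $H$ be a highest
weight algebra such that each $B_\pi$ is a Noetherian PI ring and $\Delta(\pi)$ is
f.g.\ over $B_\pi$. The following are equivalent.
\begin{enumerate}
\item[(a)] For each $\pi$ there is a tilting module $T(\pi)$ with
$(T(\pi):\Delta(\pi))=1$ and $(T(\pi):\Delta(\sigma))=0$ for $\sigma\not\le\pi$.
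\item[(b)] $H$ is right Noetherian.
\item[(c)] $\Ext^1_H(\Delta(\sigma),\Delta(\pi))$ is f.g.\ over $B_\sigma$ for all
$\sigma,\pi$.
\end{enumerate}
When these hold, $T(\pi)$ can be chosen indecomposable. It is then unique up to
isomorphism and shift, and every tilting module is a finite direct sum of shifts of
the $T(\pi)$.
\end{mainthm}

In particular, \emph{the modules $T(\pi)$ exist whenever $H\cong H^{\op}$}, for
instance when $H$ is affine cellular. Condition $(\spadesuit)$ implies (b), because
the center is then Noetherian \cite{Ei}. The converse fails even for prime algebras
(Example~\ref{ex2}). Condition (b) is not automatic (Example~\ref{ex1}), and without
the PI hypothesis it does not imply (a) (Example~\ref{ex3}).

The equivalence criterion holds even when the tilting modules do not exist.

\begin{mainthm}\label{B}
Let $H,H'$ be any highest weight algebras, both of kind (G) or both of kind (C). Let
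$\Phi$ be an exact $k$-linear functor from f.g.\ $H$-modules to f.g.\ $H'$-modules,
graded in case (G). Suppose that there is an injection of sets
$\phi:\Pi\to\Pi'$ such that, up to shifts,
\[
\Phi\Delta(\pi)\cong\Delta'(\phi\pi),\qquad \Phi\pn(\pi)\cong\pn'(\phi\pi)
\qquad(\pi\in\Pi).
\]
Then $\Phi$ induces isomorphisms $\Ext^p_H(U,V)\cong\Ext^p_{H'}(\Phi U,\Phi V)$ for
all f.g.\ $U,V$ and all $p\ge0$. If $\phi$ is bijective, then $\Phi$ is an
equivalence.
\end{mainthm}

Nothing is assumed here about centers, the rings $B_\pi$, global dimension, or
compatibility of $\phi$ with the orders.

Theorem~\ref{A} comes from a theorem that needs no base field, grading or
completeness. In the spirit of \cite{CPS}, call a ring $A$ \emph{stratified} if it
has a chain of ideals
\[
A=J_0\supset J_1\supset\dots\supset J_n=0
\]
with the following property. For $A_i=A/J_i$, the ideal $I_i=J_{i-1}/J_i$ equals
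$A_ie_iA_i$ for an idempotent $e_i\in A_i$, and is f.g.\ projective as a left
$A_i$-module. Put
\[
B_i=e_iA_ie_i,\qquad \Delta_i=A_ie_i,\qquad \nabla_i=\Hom_{B_i}(e_iA_i,B_i).
\]
The rings $B_i$ are the \emph{strata}. Both $\Delta_i$ and $\nabla_i$ are
$(A,B_i)$-bimodules, so $\Ext^p_A(\Delta_i,V)$ is a left $B_i$-module. We say that
$A$ is of \emph{PI type} if each $B_i$ is a Noetherian PI ring and $\Delta_i$ is a
f.g.\ right $B_i$-module.

Let $\F=\F_A$ be the category of modules having a finite filtration with factors in
$\bigcup_j\add\Delta_j$. Define $\F_{\le i}$ and $\F_{<i}$ by restricting $j$. Call
$V$ \emph{good} if $\Ext^1_A(\Delta_j,V)=0$ for all $j$, and \emph{tilting} if it is
good and lies in $\F$. We say that $A$ has \emph{enough tilting modules} if for each
$i$ there is an exact sequence
\begin{equation}\label{Ti}
0\to\Delta_i\to T_i\to Q_i\to0,\qquad T_i\text{ tilting},\quad Q_i\in\F_{<i}.
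\end{equation}

\begin{mainthm}\label{C}
Let $A$ be a stratified ring whose strata are left Noetherian. The following are
equivalent.
\begin{enumerate}
\item[(i)] $A$ is left Noetherian and has enough tilting modules.
\item[(ii)] $A$ is left Noetherian and each $\nabla_i$ is a f.g.\ $A$-module.
\item[(iii)] $A$ is left Noetherian and $\Ext^p_A(\Delta_i,V)$ is f.g.\ over $B_i$
for all $i,p$ and all f.g.\ $V$.
\item[(iv)] $\Hom_A(\Delta_i,\Delta_j)$ and $\Ext^1_A(\Delta_i,\Delta_j)$ are f.g.\
over $B_i$ for all $i<j$.
\end{enumerate}
If $A$ is of PI type, they are also equivalent to
\begin{enumerate}
\item[(v)] $A$ is left and right Noetherian.
\end{enumerate}
\end{mainthm}

Condition (iv) assumes no chain condition on $A$. This lets us prove that Ringel
duals are Noetherian.

\begin{mainthm}\label{D}
Let $A$ be a Noetherian stratified ring of PI type. Put $T=\bigoplus_iT_i$,
$E=\End_A(T)$ and $D=\Hom_A(-,T)$.
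\begin{enumerate}
\item[(1)] $E$ is a Noetherian stratified ring of PI type, with standard modules
$D\Delta_n,\dots,D\Delta_1$ and strata $B_n^{\op},\dots,B_1^{\op}$.
\item[(2)] $D:\F_A\to\F_E$ is an exact duality exchanging projective and tilting
modules, and $\End_E(T)=A$. Applying the construction twice gives a ring Morita
equivalent to $A$.
\item[(3)] Suppose that $A=H$ is graded affine quasi-hereditary and
$T=\bigoplus_\pi T(\pi)$. If the Krull dimension $d_\pi$ of $B_\pi$ satisfies
$d_\tau\le d_\sigma$ whenever $\tau\le\sigma$, then $E$ is affine quasi-hereditary
for the opposite order.
\end{enumerate}
\end{mainthm}

The construction by universal extensions and the formal part of Ringel duality
follow \cite{Ri}. The new ingredients are the finiteness criteria in
Theorem~\ref{C} and their link to the right Noetherian property. That link uses a
theorem of Cortzen and Small, stated below as Theorem~\ref{CS}.

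\section{Stratified rings}

This section collects standard facts, with proofs. Let $A$ be stratified. For a
$B_i$-module $X$ put $\nabla_i(X)=\Hom_{B_i}(e_iA_i,X)$. This functor is right
adjoint to $V\mapsto e_iV$ on $A_i$-modules. Hence $\nabla_i(X)$ has no nonzero
submodule killed by $J_{i-1}$. Also $e_i\nabla_i(X)=X$. For an $A$-module $V$ put
$V[i]=\{v\in V: J_iv=0\}$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] $I_i\in\add\Delta_i$, the $B_i$-module $e_iA_i$ is f.g.\ projective, and
$\Delta_i\otimes_{B_i}e_iA_i\cong I_i$. In particular,
$\nabla_i(X)\cong\nabla_i\otimes_{B_i}X$ is exact in $X$.
\item[(b)] $\Delta_i$ has a finite resolution by f.g.\ projective $A$-modules.
\item[(c)] $\Ext^*_{A_i}(U,V)=\Ext^*_A(U,V)$ for $A_i$-modules $U,V$.
\item[(d)] Let $V$ be an $A_i$-module. Then $\Hom_A(\Delta_i,V)=e_iV$, and
$\Ext^p_A(\Delta_j,V)=0$ if $j>i$, or if $j=i$ and $p>0$.
\item[(e)] $\Ext^p_A(\Delta_j,\nabla_i(X))$ is $X$ if $j=i$ and $p=0$, and is zero
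otherwise.
\item[(f)] For an $A_i$-module $V$ there is a natural exact sequence
\begin{equation}\label{four}
0\to V[i-1]\to V\to\nabla_i(e_iV)\to\Ext^1_A(A_{i-1},V)\to0,
\end{equation}
whose two outer terms are $A_{i-1}$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The f.g.\ projective module $I_i$ is a quotient, hence a summand, of some
$\Delta_i^r$. For $M\in\add\Delta_i$, the $B_i$-module $e_iM$ is f.g.\ projective
and $\Delta_i\otimes_{B_i}e_iM\to M$ is bijective. Apply this to $M=I_i$, noting
that $e_iI_i=e_iA_i$.

(b) Use descending induction on $i$. The module $J_i$ is filtered by the $I_j$ with
$j>i$. So $J_i$, $A/J_i$ and the summand $\Delta_i$ of $A/J_i$ have such
resolutions.

(c) By induction it suffices to treat $i=n-1$. The ideal $J=J_{n-1}$ is projective
and idempotent, so $\Hom_A(J,V)=0$ and $\Ext^{>0}_A(A/J,V)=0$. Thus a projective
$A/J$-resolution of $U$ computes $\Ext^*_A(U,V)$.

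(d) This follows from (c), since $\Delta_j$ is projective over $A_j$.

(e) For $j>i$ use (d). The exact functor $V\mapsto e_iV$ on $A_i$-modules preserves
projectives by (a). So for $j\le i$ the group is $\Ext^p_{B_i}(e_i\Delta_j,X)$.
Finally $e_i\Delta_i=B_i$, and $e_i\Delta_j=0$ for $j<i$.

(f) Apply $\Hom_{A_i}(-,V)$ to the sequence of bimodules
$0\to I_i\to A_i\to A_{i-1}\to0$, and use (a) and (c).
\end{proof}

Since $\Ext^1_A(\Delta_j,\Delta_i)=0$ for $j\ge i$, a filtration of $V\in\F$ can be
reordered to the form
\begin{equation}\label{reorder}
V=V_0\supset V_1\supset\dots\supset V_n=0,\qquad V_{i-1}/V_i\in\add\Delta_i.
\end{equation}
Each $J_i$ is idempotent, by descending induction. Moreover $J_i\Delta_j$ is $0$ for
$j\le i$ and is $\Delta_j$ for $j>i$. It follows that $V_i=J_iV$. In particular $\F$
is closed under direct summands.

If $V$ is good, then $\Ext^p_A(U,V)=0$ for all $U\in\F$ and $p>0$. For $U=\Delta_i$
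this follows by descending induction on $i$ from
$\Ext^{p+1}_A(A_i,V)\cong\Ext^p_A(J_i,V)$, $p\ge1$.

\section{Proof of Theorem \ref{C}}

\subsection{Equivalence of (i)--(iv)}\label{general}

\paragraph{(i)$\Rightarrow$(ii).}
The module $T_i$ of \eqref{Ti} is a f.g.\ $A_i$-module with $e_iT_i=B_i$. Since
$A_{i-1}\in\F$, we have $\Ext^1_A(A_{i-1},T_i)=0$. So \eqref{four} gives a
surjection $T_i\to\nabla_i$.

\paragraph{(ii)$\Rightarrow$(iii).}
Consider the modules $V$ for which every $\Ext^p_A(\Delta_j,V)$ is f.g.\ over $B_j$.
As the $B_j$ are left Noetherian, if two terms of a short exact sequence have this
property then so does the third.

We show by induction on $i$ that every f.g.\ $A_i$-module $V$ has it. The
$B_i$-module $e_iV$ is f.g.\ by Lemma~\ref{basic}(a). So $\nabla_i(e_iV)$ has the
property by Lemma~\ref{basic}(e), and it is f.g.\ because it is a quotient of some
$\nabla_i^r$. The outer terms of \eqref{four} are therefore f.g.\
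$A_{i-1}$-modules, and have the property by induction. Hence so does $V$.

\paragraph{(iii)$\Rightarrow$(i).}
We show that every $V\in\F_{\le i}$ fits into an exact sequence
\begin{equation}\label{approx}
0\to V\to T'\to Q\to0,\qquad T'\text{ tilting},\quad Q\in\F_{<i}.
\end{equation}
We construct $V=V^{(i)}\subset V^{(i-1)}\subset\dots\subset V^{(1)}=T'$ with
$\Ext^1_A(\Delta_l,V^{(j)})=0$ for $l\ge j$. For $j=i$ the vanishing is
Lemma~\ref{basic}(d). Given $V^{(j+1)}$, choose $r$ generators of the $B_j$-module
$\Ext^1_A(\Delta_j,V^{(j+1)})$, with $r=0$ if it vanishes. They define an extension
\[
0\to V^{(j+1)}\to V^{(j)}\to\Delta_j^r\to0
\]
whose connecting map $\Hom_A(\Delta_j,\Delta_j^r)\to\Ext^1_A(\Delta_j,V^{(j+1)})$ is
onto. Since $\Ext^1_A(\Delta_l,\Delta_j)=0$ for $l\ge j$, the module $V^{(j)}$ is as
required.

\paragraph{(iii)$\Rightarrow$(iv).} This is immediate.

\paragraph{(iv)$\Rightarrow$(ii).}
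Use induction on $n$, the case $n=0$ being trivial. By Lemma~\ref{basic}(c), the
stratified ring $A'=A_{n-1}$ satisfies (iv). So it satisfies (ii) and (iii). Write
$e=e_n$, $B=B_n$, $\Delta=\Delta_n$ and $\nabla=\nabla_n$.

\emph{Step 1. An $A'$-module $W$ is Noetherian if $\Hom_A(\Delta_j,W)$ is f.g.\ over
$B_j$ for all $j<n$.}
We have $0=W[0]\subset\dots\subset W[n-1]=W$ and $e_jW[j]=\Hom_A(\Delta_j,W)$. By
\eqref{four}, $W[j]/W[j-1]$ embeds in $\nabla_j(e_jW[j])$. This is a f.g.\ module
over the left Noetherian ring $A'$.

\emph{Step 2. $\nabla$ is f.g.}
Let $K$, $L$ and $C$ be the kernel, image and cokernel of the map $\Delta\to\nabla$
in \eqref{four}. By naturality they are $(A,B)$-bimodules, and $K,C$ are
$A'$-modules. Let $j<n$. Since
$\Hom_A(\Delta_j,K)\subset\Hom_A(\Delta_j,\Delta)$, Step 1 shows that $K$ is a
Noetherian $A$-module. By Lemma~\ref{basic}(e) we have
$\Hom_A(\Delta_j,C)\cong\Ext^1_A(\Delta_j,L)$. This gives an exact sequence of
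$B_j$-modules
\[
\Ext^1_A(\Delta_j,\Delta)\to\Hom_A(\Delta_j,C)\to\Ext^2_A(\Delta_j,K).
\]
The first term is f.g.\ by (iv). The last is f.g.\ by (iii) for $A'$ and
Lemma~\ref{basic}(c). So $C$ is Noetherian by Step 1. As $L$ is cyclic, $\nabla$ is
f.g.

\emph{Step 3. $A$ is left Noetherian.}
Since $A/I_n=A'$ and $I_n\in\add\Delta$, it suffices to show that each submodule
$U\subset\Delta$ is f.g. The left ideal $eU$ of $B$ is f.g., so $AeU$ is f.g. Put
$X=B/eU$, so that $\Delta/AeU=\Delta\otimes_BX$. The submodule $U/AeU$ is killed by
$J_{n-1}=AeA$. It therefore lies in the kernel of the composite
\[
\Delta\otimes_BX\to L\otimes_BX\to\nabla\otimes_BX=\nabla_n(X).
\]
The kernels of these two maps are quotients of $K\otimes_BX$ and of
$\Tor_1^B(C,X)$. Now $X$ has a resolution by f.g.\ free $B$-modules. So these are
subquotients of $A$-modules of the form $K^r$ and $C^r$, and are Noetherian. Hence
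$U/AeU$ is f.g., and so is $U$. \qed

\subsection{Rings of PI type}

\begin{thm}[{Cortzen--Small \cite[\S2]{CS}}]\label{CS}
Let $R$ be a semiprime PI ring which is f.g.\ as a right module over a right
Noetherian subring $S$. Then $S$ is left Noetherian and $R$ is f.g.\ as a left
$S$-module.
\end{thm}

\begin{lem}\label{sym}
Let $B$ be a Noetherian PI ring and $A$ any ring. Let $X$ be a $(B,A)$-bimodule
which is f.g.\ projective over $B$. Then $X$ is a Noetherian right $A$-module if and
only if $X^*=\Hom_B(X,B)$ is a Noetherian left $A$-module.
\end{lem}

\begin{proof}
We may forget any gradings. Write $X=B^rf$ (row vectors), where $f$ is an idempotent
of $M=M_r(B)$. Then $X^*=fB^r$ (column vectors). The ring $R=fMf$ is Noetherian and
PI \cite[\S\S1.1, 13.4]{MR}. The actions of $A$ on $X$ and on $X^*$ come from one
homomorphism $A\to R$. Let $S$ be its image.

The right $R$-module $X$ is Noetherian, since $Y\mapsto YM$ embeds its poset of
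submodules in that of the Noetherian $M$-module $B^r$. Also $R\subset Mf\cong X^r$ as
right $R$-modules. Therefore $X_S$ is Noetherian if and only if $R_S$ is. Likewise
${}_SX^*$ is Noetherian if and only if ${}_SR$ is.

By symmetry it remains to show that ${}_SR$ is Noetherian if $R_S$ is. In that case
$S$ is right Noetherian. For each prime ideal $\mathfrak p$ of $R$, apply
Theorem~\ref{CS} to $S/(S\cap\mathfrak p)\subset R/\mathfrak p$. It shows that
$R/\mathfrak p$ is a Noetherian left $S$-module. Since $R$ is Noetherian, some
product $\mathfrak p_1\cdots\mathfrak p_t$ of prime ideals is zero. Each factor
$\mathfrak p_{s+1}\cdots\mathfrak p_t/\mathfrak p_s\cdots\mathfrak p_t$ is a f.g.\
left $R/\mathfrak p_s$-module. Hence ${}_SR$ is Noetherian.
\end{proof}

Now let $A$ be of PI type. As $\Delta_i$ is f.g.\ over $B_i$, the right $A$-module
$I_i=\Delta_i\otimes_{B_i}e_iA_i$ is a quotient of some $(e_iA_i)^r$. So $A$ is
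right Noetherian if and only if all the right modules $e_iA_i$ are Noetherian. By
Lemma~\ref{sym}, this holds if and only if all the left modules
$\nabla_i=(e_iA_i)^*$ are Noetherian. This proves (ii)$\Leftrightarrow$(v), and
completes the proof of Theorem~\ref{C}. \qed

\section{Proof of Theorem \ref{A}}

Let $H$ be any highest weight algebra, and let $N$ be its (graded) Jacobson radical.
We use the following standard facts about f.g.\ modules $U,V$.
\begin{itemize}
\item[(F1)] Each $V/N^rV$ is finite-dimensional, and $V=\varprojlim V/N^rV$.
\item[(F2)] A descending chain of submodules of $V$ with zero intersection
eventually lies in any given $N^rV$.
\item[(F3)] $V$ is a finite direct sum of modules whose rings of (degree zero)
endomorphisms are local.
\item[(F4)] If $V_r$ is a chain as in (F2) with $\dim V/V_r<\infty$, then
$\Ext^p_H(U,V)=\varprojlim\Ext^p_H(U,V/V_r)$.
\end{itemize}
In case (G), (F1)--(F3) hold because $V$ is bounded below with finite-dimensional
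graded pieces, and $N^r\subset H_{\ge d}$ for $r\gg0$ \cite[\S2]{Kl}. In case (C)
they follow from linear compactness, (F2) being Chevalley's lemma. For (F4), note
that $V=\varprojlim V/V_r$ by (F1) and (F2). Then resolve $U$ by f.g.\ projectives
and use that inverse limits of finite-dimensional spaces are exact.

Enumerate $\Pi=\{\pi_1,\dots,\pi_n\}$ so that $\pi_i<\pi_j$ implies $i<j$. After
shifting, $P(\pi_i)=H\varepsilon_i$ for primitive idempotents $\varepsilon_i$. Put
$J_i=\sum_{j>i}H\varepsilon_jH$.

\begin{lem}\label{dict}
These ideals make $H$ a stratified ring with $\Delta_i=\Delta(\pi_i)$. The stratum
$B_i=B_{\pi_i}$ is left Noetherian and (graded) local with residue field $k$.
Moreover $\pn(\pi_i)\cong\nabla_i(k)$, and this module is finite-dimensional.
\end{lem}

\begin{proof}
The ideals $J_i$ are idempotent, and $J_0=H$. The module $J_i\Delta(\pi_j)$ is $0$
for $j\le i$ and is $\Delta(\pi_j)$ for $j>i$. So the kernel $K_j$ of
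$P(\pi_j)\to\Delta(\pi_j)$ satisfies $K_j=J_jK_j=J_j\varepsilon_j$. Hence
$\Delta(\pi_j)=(H/J_j)\varepsilon_j$. For $j\ge i$ we also get
$\Hom(K_j,\Delta(\pi_i))=0$, so $\Ext^1(\Delta(\pi_j),\Delta(\pi_i))=0$. Reordering a
$\Delta$-filtration of $H$ as in \eqref{reorder} gives
$J_{i-1}/J_i\in\add\Delta(\pi_i)$. Thus $H$ is stratified, with $e_i$ the image of
$\varepsilon_i$. The ring $B_i$ is a quotient of $\varepsilon_iH\varepsilon_i$,
which is left Noetherian and local with residue field $k$.

The module $\nabla_i(k)$ is finite-dimensional by Lemma~\ref{basic}(a). Every
nonzero submodule contains the line $e_i\nabla_i(k)$. So its socle is $L(\pi_i)$,
and this factor occurs once. If $\Hom(P(\sigma),\nabla_i(k))\ne0$, then $\Delta_i$
occurs in $P(\sigma)$ by Lemma~\ref{basic}(e), so $\sigma\le\pi_i$. Hence
$\nabla_i(k)$ embeds in $\pn(\pi_i)$. Conversely, \eqref{four} embeds $\pn(\pi_i)$
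in $\nabla_i(e_i\pn(\pi_i))=\nabla_i(k)$.
\end{proof}

The next lemma is \cite[Theorem 3.2(2)]{Fu} for polynomial strata; compare also
\cite[Theorem 2]{Ma}. We need it for arbitrary strata.

\begin{lem}\label{good}
A f.g.\ $H$-module $V$ is good if and only if it has a $\pn$-filtration.
\end{lem}

\begin{proof}
A module with a $\pn$-filtration is good by (F4) and Lemma~\ref{basic}(e).
Conversely, let $V$ be good. We claim that for each $r$ there is a good submodule
$V'\subset N^rV$ such that $V/V'$ has a finite $\pn$-filtration. Iterating the claim
proves the lemma.

We prove the claim for $J_iV=0$ by induction on $i$, the case $i=0$ being trivial.
Put $W=V[i-1]$ and $X=e_iV$. Since $V$ is good, \eqref{four} reads
\[
0\to W\to V\to\nabla_i(X)\to0.
\]
The module $W$ is good: use Lemma~\ref{basic}(e) for $j<i$, and
Lemma~\ref{basic}(d) for $j\ge i$. Choose $W'\subset N^rW$ by induction.

Since $W/W'$ is finite-dimensional, (F1) gives $s\ge r$ such that $Y=N^s(V/W')$
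meets $W/W'$ trivially. So $Y$ maps isomorphically onto $N^s\nabla_i(X)$. Let $\m$ be
the radical of $B_i$. Since $\m^dX\subset N^dV$, the submodules $\nabla_i(\m^dX)$
have zero intersection. By (F2), one of them lies in $N^s\nabla_i(X)$. Let
$V'/W'\subset Y$ be the submodule corresponding to it.

Then $V'\subset N^sV+W'\subset N^rV$. The module $V'$ is an extension of
$\nabla_i(\m^dX)$ by $W'$, so it is good. The quotient $V/V'$ is an extension of
$\nabla_i(X/\m^dX)$ by $W/W'$, so it has a finite $\pn$-filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By (F3) and Lemmas \ref{dict} and \ref{good}, the two notions of tilting module
agree. Condition (b) is condition (v) of Theorem~\ref{C}. For f.g.\ $V$, the
$B_i$-module $\Hom(\Delta_i,V)=e_iV[i]$ is f.g., because $H$ is left Noetherian. So
(c) is equivalent to (iv). Also (a) implies (i), by \eqref{reorder}.

Suppose that (iii) holds. Let $V$ have all its composition factors indexed by
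elements $\le\pi$. If $\Ext^1(\Delta(\sigma),V)\ne0$, then
$\Hom(\Delta(\rho),V)\ne0$ for some $\rho>\sigma$, and so $\sigma<\pi$. Hence the
construction of \eqref{approx}, applied to $\Delta(\pi)$, adds only factors
$\Delta(\sigma)$ with $\sigma<\pi$. This gives (a). The equivalence of (a), (b) and
(c) now follows from Theorem~\ref{C}.

Summands of tilting modules are tilting. So we may replace $T(\pi_i)$ by its unique
indecomposable summand in which $\Delta_i$ occurs, shifted so that
$J_{i-1}T(\pi_i)=\Delta_i$. Let $T\ne0$ be tilting, and let $i$ be minimal with
$J_iT=0$. Then $J_{i-1}T$ is a nonzero sum of shifts of $\Delta_i$. After shifting
$T$, there are maps $\Delta_i\to J_{i-1}T\to\Delta_i$ with composite the identity.
They extend to maps $T(\pi_i)\to T\to T(\pi_i)$, because $T(\pi_i)/\Delta_i$ and
$T/J_{i-1}T$ lie in $\F$.

The composite $g$ is the identity on $\Delta_i$, so $1-g$ is not invertible. By (F3),
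$g$ is invertible. Thus $T(\pi_i)$ is a summand of $T$. This proves both uniqueness
and the decomposition.
\end{proof}

The PI hypothesis was used only for (b). The equivalence
(a)$\Leftrightarrow$(c) and the classification hold for every highest weight algebra.

\section{Proof of Theorem \ref{B}}

The exact functor $\Phi$ induces maps
\[
\Phi_{U,V}:\Ext^*_H(U,V)\to\Ext^*_{H'}(\Phi U,\Phi V),
\]
compatible with the long exact sequences in both variables.

\emph{Step 1: $U$ standard and $V$ proper costandard.}
Since $L(\pi)\subset\pn(\pi)$, the functor $\Phi$ preserves finite length. By
unitriangularity, the classes $[\pn(\pi)]$ form a basis of the Grothendieck group of
finite length modules modulo shifts, and likewise for $H'$. As $\phi$ is injective,
$\Phi$ is injective on this group. In particular $\Phi L(\pi)\ne0$.

A nonzero map $\Delta(\pi)\to\pn(\pi)$ has image $L(\pi)$, so $\Phi$ sends it to a
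nonzero map. By Lemmas \ref{basic}(e) and \ref{dict}, the source and target of
$\Phi_{\Delta(\sigma),\pn(\pi)}$ both have dimension $\delta_{\sigma\pi}$. So this map
is bijective.

\emph{Step 2: $U=H$ and $V$ of finite length.}
The module $H$ has a finite $\Delta$-filtration, so $\Phi_{H,\pn(\pi)}$ is bijective
by the five lemma. Induction on $\pi$, using $L(\pi)\subset\pn(\pi)$, shows that
$\Phi_{H,L(\pi)}$ is bijective. Hence so is $\Phi_{H,V}$ for all $V$ of finite
length.

\emph{Step 3: $U=H$ and $V$ f.g.}
Being right exact, $\Phi$ is isomorphic to $M\otimes_H-$, where $M$ is the
$(H',H)$-bimodule $\Phi H$. Let $N'$ be the radical of $H'$. For each $s$, the right
$H$-module $M/(N')^sM$ is finite-dimensional, so it is killed by some $N^r$. Then
$\Phi(N^rV)\subset(N')^s\Phi V$. Thus the submodules $\Phi(N^rV)$ of $\Phi V$ have
zero intersection. Their quotients $\Phi(V/N^rV)$ are finite-dimensional. By (F4) for
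both algebras, $\Phi_{H,V}$ is the inverse limit of the bijections
$\Phi_{H,V/N^rV}$.

\emph{Step 4: the general case.}
By Step 3, $\Phi_{P,V}$ is bijective for every f.g.\ projective $P$. A projective
presentation of $U$ shows that $\Phi_{U,V}$ is bijective on $\Hom$. Dimension shifting
then gives all $\Ext^p$.

In particular $\Phi$ is fully faithful, and its essential image is closed under
shifts, extensions and cokernels. If $\phi$ is bijective, the image contains all
standard modules. So it contains all f.g.\ projectives, and hence all f.g.\ modules.
\qed

\section{Proof of Theorem \ref{D}}

The modules $T_i$ exist by Theorem~\ref{C}. The functor $D$ is exact on $\F$ and takes
values in left $E$-modules.

\paragraph{Comparison of Ext groups.}
Every module in $\add\Delta_i$ embeds in a module of $\add T$ with cokernel in $\F$.
By the horseshoe lemma, so does every $V\in\F$. If $V$ is tilting, the embedding
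splits. So the tilting modules are exactly those in $\add T$.

Iterating \eqref{approx}, each $V\in\F$ has a finite coresolution $V\to T^\bullet$ by
modules in $\add T$, with all cokernels in $\F$. Then $DT^\bullet$ is a projective
resolution of $DV$. For $T'\in\add T$ we have $\Hom_E(DT',DU)=\Hom_A(U,T')$. This gives
natural isomorphisms
\begin{equation}\label{dual}
\Ext^p_E(DV,DU)\cong H^p\Hom_A(U,T^\bullet)\cong\Ext^p_A(U,V)\qquad(U,V\in\F).
\end{equation}

\paragraph{Part (1).}
Put $J'_i=\{g\in E: g(J_iT)=0\}=D(T/J_iT)$. These are two-sided ideals, and
$E=J'_n\supset\dots\supset J'_0=0$. Fix $i$. By exactness of $D$,
\[
\bar E:=E/J'_{i-1}=D(J_{i-1}T)=\End_A(J_{i-1}T),\qquad
J'_i/J'_{i-1}=D(J_{i-1}T/J_iT)\in\add D\Delta_i.
\]
Let $f\in\bar E$ be the projection onto the summand $J_{i-1}T_i=\Delta_i$. Then
$\bar Ef=D\Delta_i$ and $f\bar Ef=B_i^{\op}$. The ideal $J'_i/J'_{i-1}$ contains $f$
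and lies in $\add\bar Ef$. So it equals $\bar Ef\bar E$ and is f.g.\ projective over
$\bar E$. Thus $E$ is stratified as claimed.

The module $D\Delta_i=\Hom_A(\Delta_i,T)$ is f.g.\ over $B_i$, by
Theorem~\ref{C}(iii) for $A$. So $E$ is of PI type. By \eqref{dual},
\[
\Ext^p_E(D\Delta_j,D\Delta_i)\cong\Ext^p_A(\Delta_i,\Delta_j),
\]
and the left $B_j^{\op}$-action on the first group is the right $B_j$-action on the
second. By Lemma~\ref{basic}(b), the second group is a subquotient of the right
$B_j$-module $\Delta_j^r$ for some $r$, so it is f.g. Thus $E$ satisfies condition
(iv) of Theorem~\ref{C}, and is therefore Noetherian.

\paragraph{Part (2).}
By \eqref{dual}, $D:\F_A\to\F_E$ is fully faithful. Idempotents split in $\F_A$, so
the image contains $\add D\Delta_i$.

The image is also closed under extensions. Indeed, take $0\to V\to T'\to Q\to0$ as in
\eqref{approx}. Any extension of $DV$ by $DU$ is a pushout of
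$0\to DQ\to DT'\to DV\to0$ along some map $Dg$ with $g:U\to Q$. So it is the image
under $D$ of the pullback along $g$. Hence $D$ is an exact duality. It sends $\add T$
onto the f.g.\ projective $E$-modules.

Each $V\in\F$ is a quotient of a f.g.\ projective module with kernel in $\F$. For
$V\in\add\Delta_i$ use $A^r\to A_i^r\to V$ with the second map split; in general use
the horseshoe lemma. So $V$ is projective if and only if $\Ext^1_A(V,\Delta_i)=0$ for
all $i$. By \eqref{dual}, this says that $DV$ is tilting. Thus the tilting
$E$-modules form $\add DA=\add T$. Finally $\End_E(T)=\End_A(A)^{\op}=A$, which gives
the Morita equivalence.

\paragraph{Part (3).}
The algebra $E$ is of kind (G), since it is Noetherian and embeds in some $T^r$ as a
graded space. Its indecomposable projectives are the $DT(\pi)$. Their endomorphism
rings have residue field $k$, as one sees by restricting endomorphisms of $T(\pi)$ to
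$\Delta(\pi)$. The kernel of $DT(\pi)\to D\Delta(\pi)$ is filtered by modules
$D\Delta(\sigma)$ with $\sigma<\pi$. Also
\[
\Hom_E(DT(\sigma),D\Delta(\pi))=\Hom_H(\Delta(\pi),T(\sigma))
\]
vanishes unless $\pi\le\sigma$. So $E$ is a highest weight algebra for the opposite
order, with standard modules $D\Delta(\pi)$. It remains to show that the f.g.\
$B_\tau$-module $Y=\Hom_H(\Delta(\tau),T)$ is free.

Put $\bar\Delta=\Delta(\tau)\otimes_{B_\tau}k$. Since $\Delta(\tau)$ is free over
$B_\tau$,
\begin{equation}\label{adj}
\RHom_H(\bar\Delta,V)\cong\RHom_{B_\tau}(k,\RHom_H(\Delta(\tau),V)).
\end{equation}
By the Koszul complex and Lemma~\ref{basic}(b), $\bar\Delta$ has a finite resolution
$P_\bullet$ by f.g.\ projectives. Consider $C=\Hom_H(P_\bullet,\Delta(\sigma))$. It is
a bounded complex of free $B_\sigma$-modules in nonnegative degrees. Its cohomology is
finite-dimensional, by \eqref{adj} and Theorem~\ref{C}(iii). The cohomology vanishes
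unless $\tau\le\sigma$, because $\Delta(\tau)$ has a projective resolution involving
only modules $P(\rho)$ with $\rho\ge\tau$.

If $p$ is minimal with $H^p(C)\ne0$, then
$\Ext^p_{B_\sigma}(k,C)=\Hom_{B_\sigma}(k,H^p(C))\ne0$. Since $B_\sigma$ has depth
$d_\sigma$, this forces $p\ge d_\sigma\ge d_\tau$. As $T$ is $\Delta$-filtered and
good, \eqref{adj} now gives
\[
\Ext^p_{B_\tau}(k,Y)=\Ext^p_H(\bar\Delta,T)=0\qquad(p<d_\tau).
\]
So $Y$ is free, by the Auslander--Buchsbaum formula. \qed

\section{Examples}

In each example $x$ and $y$ have degree $1$, and matrices are graded entrywise. We
put $e=e_{11}$. The poset is $\pi_1<\pi_2$, with $P(\pi_2)=\Delta_2=He$,
$P(\pi_1)=H(1-e)$ and $\Delta_1=H/HeH$.

\begin{ex}[Tilting modules need not exist]\label{ex1}
Let
\[
H=\begin{pmatrix}k[x]&k[x]\\0&k\end{pmatrix}.
\]
It is left Noetherian, $HeH\cong(He)^2$ and $H/HeH=k$. The module $He$ is free of rank
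one over $B_2=k[x]$. So $H$ is affine quasi-hereditary. But
$\Ext^1_H(\Delta_1,\Delta_2)=k[x]$ is not f.g.\ over $B_1=k$. Hence $T(\pi_2)$ does not
exist. Theorem~\ref{B} still applies to $H$.
\end{ex}

\begin{ex}[Theorem \ref{A} goes beyond $(\spadesuit)$]\label{ex2}
Suppose that $c\in k^\times$ is not a root of unity, and put $B=k[x,y]$. Let
$J\subset M_3(B)$ consist of the matrices whose second and third rows are divisible by
$y$. Put
\[
w=\operatorname{diag}(x,x,cx),\qquad H=k[w]+J.
\]
(For a related construction see \cite{Sa}.) The algebra $M_3(B)$ is f.g.\ on both
sides over the commutative subring $k[y,w]\subset H$. So $H$ is Noetherian. It is
prime, because it contains $yM_3(B)$. The module $He=(B,yB,yB)^t$ is free over
$eHe=B$. Also $HeH=J\cong(He)^3$ and $H/J\cong k[w]$. So $H$ is affine quasi-hereditary,
and Theorem~\ref{A} applies.

A central element commutes with $yM_3(B)$, so it is a scalar $b\in B$. It satisfies
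$b\equiv p(x)\equiv p(cx)\pmod y$ for some polynomial $p$, which must be constant. So
the center is $k+yB$. It acts on the infinite-dimensional space $H/J$ through $k$.
Hence $(\spadesuit)$ fails.
\end{ex}

\begin{ex}[The PI hypothesis cannot be dropped]\label{ex3}
Let $\operatorname{char}k=0$, and let $U=k\langle x,y\rangle/(yx-xy-x^2)$. This is a
Noetherian domain of global dimension two. Stafford and Zhang \cite{SZ} proved that
$R=k+Uy$ is left and right Noetherian. Put
\[
H=\begin{pmatrix}U&Uy\\U&R\end{pmatrix}.
\]
The ideal $UyU$ has codimension two in $U$, and is a finite sum of left ideals
$Uyu_t\subset Ru_t$. So $U$ is a f.g.\ left $R$-module. Also $Uy$ is an ideal of $R$,
hence a f.g.\ right $R$-module. Thus $H$ is f.g.\ on both sides over $U\times R$, and
is Noetherian.

The module $He$ is free of rank two over $B_2=U$. Moreover $HeH\cong(He)^2$ and
$H/HeH=k$. So $H$ is a highest weight algebra with Noetherian strata and free standard
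modules. But $\Ext^1_H(\Delta_1,\Delta_2)\cong U/yU$, up to shift, and this is
infinite-dimensional over $B_1=k$. Hence $T(\pi_2)$ does not exist.
\end{ex}

\begin{ex}[Theorem \ref{D}(3) needs a hypothesis]
Let
\[
H=\begin{pmatrix}k&0\\k&k[x]\end{pmatrix},
\]
where $x$ kills the lower left entry. This is a Noetherian affine quasi-hereditary
algebra with $B_1=k[x]$ and $B_2=k$. Both standard modules are projective, so $T=H$.
Then $D\Delta_1=(1-e)H=k\oplus k[x]$ is not free over $B_1$. So the freeness axiom is
not preserved by Ringel duality, as is also the case for finite-dimensional properly
stratified algebras \cite{FM}.
\end{ex}

\begin{thebibliography}{AHLU}
\bibitem[AHLU]{AHLU} I.~\'Agoston, D.~Happel, E.~Luk\'acs, L.~Unger, Standardly
stratified algebras and tilting, \emph{J. Algebra} 226 (2000), 144--160.
\bibitem[BS]{BS} J.~Brundan, C.~Stroppel, Semi-infinite highest weight categories,
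\emph{Mem. Amer. Math. Soc.} 293 (2024); arXiv:1808.08022.
\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, L.~Scott, Stratifying endomorphism algebras,
\emph{Mem. Amer. Math. Soc.} 124 (1996).
\bibitem[CS]{CS} B.~Cortzen, L.~W.~Small, Finite extensions of rings,
\emph{Proc. Amer. Math. Soc.} 103 (1988), 1058--1062.
\bibitem[Cr]{Cr} T.~Cruz, Characteristic tilting modules and Ringel duality in the
Noetherian world, arXiv:2405.00729.
\bibitem[Ei]{Ei} D.~Eisenbud, Subrings of Artinian and Noetherian rings,
\emph{Math. Ann.} 185 (1970), 247--249.
\bibitem[Fr]{Fr} A.~Frisk, Dlab's theorem and tilting modules for stratified algebras,
\emph{J. Algebra} 314 (2007), 507--537.
\bibitem[FM]{FM} A.~Frisk, V.~Mazorchuk, Properly stratified algebras and tilting,
arXiv:math/0502238.
\bibitem[Fu]{Fu} R.~Fujita, Tilting modules of affine quasi-hereditary algebras,
\emph{Adv. Math.} 324 (2018), 241--266; arXiv:1610.02621.
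\bibitem[Kl]{Kl} A.~Kleshchev, Affine highest weight categories and affine
quasihereditary algebras, \emph{Proc. Lond. Math. Soc.} 110 (2015), 841--882;
arXiv:1405.3328.
\bibitem[Ma]{Ma} V.~Mazorchuk, Koszul duality for stratified algebras II. Standardly
stratified algebras, arXiv:0812.4120.
\bibitem[MR]{MR} J.~C.~McConnell, J.~C.~Robson, \emph{Noncommutative Noetherian Rings},
Grad. Stud. Math. 30, Amer. Math. Soc., 2001.
\bibitem[Na]{Na} K.~Naoi, Equivalence between module categories over quiver Hecke
algebras and Hernandez--Leclerc's categories in general types, arXiv:2101.03573.
\bibitem[NvO]{NvO} C.~N\u ast\u asescu, F.~Van Oystaeyen, \emph{Methods of Graded
Rings}, Lecture Notes in Math. 1836, Springer, 2004.
\bibitem[Ri]{Ri} C.~M.~Ringel, The category of modules with good filtrations over a
quasi-hereditary algebra has almost split sequences, \emph{Math. Z.} 208 (1991),
209--223.
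\bibitem[Ro]{Ro} R.~Rouquier, $q$-Schur algebras and complex reflection groups,
\emph{Mosc. Math. J.} 8 (2008), 119--158.
\bibitem[Sa]{Sa} J.~J.~Sarraill\'e, Noetherian PI rings not module-finite over any
commutative subring, \emph{Proc. Amer. Math. Soc.} 84 (1982), 457--463.
\bibitem[SZ]{SZ} J.~T.~Stafford, J.~J.~Zhang, Examples in non-commutative projective
geometry, \emph{Math. Proc. Cambridge Philos. Soc.} 116 (1994), 415--433.
\end{thebibliography}

\end{document}
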